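\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\def\CA{{\mathscr A}}
\def\CB{{\mathscr B}}
\def\CD{{\mathscr D}}
\def\CE{{\mathscr E}}
\def\CM{{\mathscr M}}
\def\CN{{\mathscr N}}
\def\CP{{\mathscr P}}
\def\CR{{\mathscr R}}
\def\CX{{\mathscr X}}
\def\CY{{\mathscr Y}}
\def\CZ{{\mathscr Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Spt}{\mathrm{Sp}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Quot}{Quot}
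\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fun}{Fun}

\begin{document}

\title{A criterion for categorical equivalences of Dold-Kan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lack and Street gave six conditions on a category $\CP$ under which normalization identifies functors from $\CP$ to an additive category $\CX$ with zero-preserving functors from a smaller category $\CD$ to $\CX$. Assuming only a two-fold factorization, we show that normalization is an equivalence if and only if each object has finitely many subobjects and certain incidence matrices are invertible. The same criterion serves for additive $\infty$-categories. The factorization is itself necessary when $\CP$ has finite hom-sets and $\CD$ has no non-trivial idempotents. For semiabelian $\CX$, we deduce monadicity from the additive equivalence, both when $\CP$ has finite hom-sets and in the setting of Lack and Street. This removes their extra assumption for that case, as they expected should be possible.
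\end{abstract}

\maketitle
\tableofcontents

\noindent{\small\emph{2020 Mathematics Subject Classification:} 18E05; 18E13; 18A25; 18A32; 18G31; 20M25}

\section{Introduction}

A theorem of Dold-Kan type is an equivalence
\begin{equation}\label{basic}
[\CP,\CX]\simeq[\CD,\CX]_{\mathrm{pt}}
\end{equation}
obtained by intersecting kernels. Here $\CX$ is additive, $\CD$ is a category with zero morphisms extracted from $\CP$, and the functors on the right preserve zero morphisms. Lack and Street \cite{LS} proved \eqref{basic} under six assumptions, recalled as (LS1)--(LS6) in Example~\ref{exLS}. Their theorem covers simplicial objects \cite{Dold,Kan}, $\Gamma$-objects \cite{Pir} and $\mathrm{FI}\sharp$-modules \cite{CEF}. Our purpose is to say exactly when the construction yields an equivalence.

We start from a class $\CZ$ of morphisms of $\CP$ whose kernels are to be intersected. This alone determines $\CD$ and an adjunction. Our one assumption is that each morphism outside $\CZ$ is uniquely a morphism of $\CD$ followed by a subobject inclusion. Theorem~\ref{main} says that the adjunction is an equivalence for $k$-linear $\CX$ \emph{if and only if} every object has finitely many subobjects and certain explicit matrices of zeros and ones are invertible over $k$. For $k=\Z$, Theorem~\ref{infty} extends the equivalence to additive $\infty$-categories. Theorem~\ref{forced} shows that the equivalence forces our assumption when $\CP$ has finite hom-sets and $\CD$ has no non-trivial idempotents. In that range, then, the criterion needs no factorization hypothesis.

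For the theorem of \cite{LS}, the outcome is Corollary~\ref{LScor}. Given (LS1) and (LS3), the assumptions (LS2) and (LS4) can be deleted, (LS5) is necessary, and the triangularity assumption (LS6) gives way to a necessary and sufficient condition: for each object, the matrix of composites $m^*\circ n$ is invertible. Our setting also includes categories with no three-fold factorization. For instance, adjoining a subset of $\{0,1\}^n$ to the category of cubes gives an equivalence precisely when that subset is lopsided in the sense of Lawrence \cite{Law}.

When $\CX$ is semiabelian one asks, following Bourn \cite{Bourn}, for monadicity in place of equivalence. Lack and Street obtained this under a seventh assumption, and left open whether it could be dropped. Corollary~\ref{LSsemi} shows that it can, and that in their setting the semiabelian theorem holds exactly when the additive one does. Theorem~\ref{semi} also derives the semiabelian theorem from the additive one for every $\CP$ in our setting with finite hom-sets. We do not know whether this implication holds for all $\CP$ with infinite hom-sets.

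Sufficient conditions of a related kind are due to S\l omi\'nska \cite{Slom} and Helmstutler \cite{Helm}. Walde \cite{Walde} lifted the theorem of \cite{LS} to weakly idempotent complete additive $\infty$-categories; his axioms include a three-fold factorization and a unitriangular pairing matrix. More is known when $\CD$ comes from a groupoid, as it does in Kuhn's theorem \cite{Kuhn}. For that case Street \cite{Street} gave sufficient conditions, and Li \cite{Li1,Li2} gave necessary and sufficient ones for generalized Reedy categories with finite hom-sets. The use of an invertible pairing in that case goes back to the sandwich matrices of Munn and Ponizovski\u{\i} in semigroup theory; see \cite[Chapter~5]{CP}. Our criterion allows any $\CD$, and infinite hom-sets. Li \cite{Li1,Li2} and Warg \cite{Warg} also construct Morita equivalences with linear categories that need not come from a category with zero morphisms. We do not treat those.

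Section~\ref{setting} gives the setting and Section~\ref{basex} some instances of it. The criterion is proved in Section~\ref{ker}, and reduced to one matrix per object in Section~\ref{reduce}. Section~\ref{nec} concerns the necessity of our assumption, and Section~\ref{exx} applies the criterion. Section~\ref{semiab} treats semiabelian $\CX$. The method there is to lift a linear identity to an identity in a free group, using Appendix~\ref{groups}, and then to interpret the resulting word in $\CX$, using Appendix~\ref{words}. The latter adapts the Catalan terms of Brakensiek, Guruswami, Jansen, Lagerkvist and Wahlstr\"om \cite{BGJLW}.

\section{The setting}\label{setting}

Let $\CP$ be a small category. Let $\CZ$ be a class of morphisms of $\CP$, containing no identity, such that $g\circ f\circ h\in\CZ$ whenever $f\in\CZ$, $g$ is arbitrary and $h$ is invertible.

Let $\CR$ consist of those $r\notin\CZ$ such that $f\circ r\in\CZ$ for every composable $f\in\CZ$. It contains the isomorphisms. The class $\CR\cup\CZ$ is a subcategory in which $\CZ$ is a two-sided ideal. Collapsing $\CZ$ to zero gives a category $\CD$ with zero morphisms. It has the objects of $\CP$, and its non-zero morphisms are those in $\CR$. For $f\in\CP$, we write $\langle f\rangle$ for the morphism of $\CD$ which is $f$ if $f\in\CR$ and is $0$ otherwise.

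Let $M(A,B)$ be the pointed set whose non-zero elements are the morphisms $A\to B$ outside $\CZ$. Composition, with members of $\CZ$ read as zero, makes $M$ a functor on $\CD^{\mathrm{op}}\times\CP$. As in \cite{LS}, this \emph{kernel module} gives an adjunction
\begin{equation}\label{adj}
\hM\colon[\CD,\CX]_{\mathrm{pt}}\rightleftarrows[\CP,\CX]\colon\tM \ ,\qquad \hM\dashv\tM \ ,
\end{equation}
for any category $\CX$ with zero morphisms in which the following exist:
\[
\hM(F)B=\int^{A}M(A,B)\wedge FA \ ,\qquad
\tM(T)A=\bigcap_{f\in\CZ(A,-)}\ker Tf \ .
\]
For $r\in\CR$, the morphism $\tM(T)r$ is the restriction of $Tr$. Except in Section~\ref{nec}, we make the following assumption.

\begin{assumption}\label{ass}
There is a subcategory $\CM$ of $\CP$, consisting of split monomorphisms and containing all isomorphisms, such that each $u\notin\CZ$ factors as $u=m\circ r$ with $m\in\CM$ and $r\in\CR$, uniquely up to isomorphism.
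\end{assumption}

Write $\Sub A$ for the set of isomorphism classes of morphisms in $\CM$ with codomain $A$, ordered by factorization in $\CM$. We choose a representative $m\colon U_m\to A$ of each class, one of them being $1_A$. Non-invertible members of $\CM$ are called \emph{proper}. Let $|A|$ be the cardinality of $\Sub A$. Composition with a proper $m\colon U\to A$ embeds $\Sub U$ in $\Sub A\setminus\{1_A\}$, so $|U|<|A|$ when $|A|$ is finite. A morphism is \emph{degenerate} when it has the form $m\circ g$ with $m$ proper.

\begin{lemma}\label{free}
The class $\CR$ consists of the non-degenerate morphisms outside $\CZ$. Moreover,
\[
M(-,A)\cong\bigvee_{m\in\Sub A}\CD(-,U_m)\qquad\text{and}\qquad \hM(F)A\cong\sum_{m\in\Sub A}FU_m \ .
\]
\end{lemma}
\begin{proof}
A non-degenerate morphism outside $\CZ$ is in $\CR$ by Assumption~\ref{ass}. If $r=m\circ g$ with $r\in\CR$ and $m\in\CM$, then $g\notin\CZ$, so $g=m'\circ r'$. By uniqueness $m\circ m'$ is invertible, and so is $m$. No composite $m\circ r$ lies in $\CZ$, since $m$ has a left inverse. The first isomorphism is now a restatement of Assumption~\ref{ass}, and the second follows by the Yoneda lemma.
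\end{proof}

The \emph{incidence matrix} $\Theta_{A,B}$ has a row for each non-degenerate $f\colon A\to B$, and a column for each pair $(m,r)$ with $m\in\Sub A$ and $r\colon U_m\to B$ in $\CR$. The entry is $1$ if $f\circ m=r$, and $0$ otherwise. If $\Sub A$ is finite then each row has finite support, so the matrix defines a map of free modules over any commutative ring $k$. We say it is \emph{invertible over $k$} when this map is bijective.

Sometimes there is more structure. A \emph{three-fold factorization} is given by a subcategory $\CE$, consisting of epimorphisms and containing all isomorphisms, with the following property: every $f\in\CP$ factors uniquely up to isomorphism as $f=m\circ r\circ e$ with $m\in\CM$, $r\in\CR$, $e\in\CE$, and $f\in\CZ$ if and only if $e$ is proper (that is, non-invertible). We define $\Quot A$ dually to $\Sub A$, with representatives $e\colon A\to V_e$. The \emph{pairing matrix} of $A$ is
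\[
\Gamma_A=\bigl(\langle e\circ m\rangle\bigr)_{e\in\Quot A,\ m\in\Sub A} \ .
\]

\section{Basic examples}\label{basex}

\begin{example}\label{exLS}
The data of \cite{LS} are a subcategory $\CM$ containing the isomorphisms and an identity-on-objects functor $(-)^*\colon\CM^{\mathrm{op}}\to\CP$ with $m^*\circ m=1$. Let $\CR_0$ consist of those $r$ for which $r=m\circ x\circ n^*$ forces $m,n\in\CM$ to be invertible. The assumptions of \cite[Section~2]{LS} are:
\begin{enumerate}
\item[(LS1)] each morphism is $n\circ r\circ m^*$ with $m,n\in\CM$ and $r\in\CR_0$ unique up to isomorphism;
\item[(LS2)] a composite of two members of $\CR_0$ has the form $r\circ m^*$ with $r\in\CR_0$;
\item[(LS3)] if $r$ and $m^*\circ r$ are both in $\CR_0$ then $m$ is invertible;
\item[(LS4)] the morphisms $m\circ n^*$ form a subcategory;
\item[(LS5)] each $\Sub A$ is finite;
\item[(LS6)] the relation $m^*\circ n\in\CM$ on $\Sub A$ is contained in a partial order.
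\end{enumerate}
For semiabelian $\CX$, \cite[Section~8]{LS} adds:
\begin{enumerate}
\item[(LS7)] the maximal proper subobjects $m_i$ of each object can be listed so that the $c_i=m_i\circ m_i^*$ satisfy $c_jc_ic_j=c_jc_i$ for $i<j$.
\end{enumerate}

Assume only (LS1) and (LS3). Let $\CZ$ consist of the morphisms $x\circ m^*$ with $m$ proper. If $r\in\CR_0$ and $n\circ r=x\circ m^*$, then $r=n^*\circ x\circ m^*$, so $m$ is invertible. Thus $n\circ r\circ m^*$ is in $\CZ$ exactly when $m$ is proper.

We claim that $\CR=\CR_0$. Take $r\in\CR_0$ and a proper $\ell$, and factor $\ell^*\circ r=n\circ r'\circ m^*$. Then $(\ell\circ n)^*\circ r=r'\circ m^*$, so $m$ is proper by (LS3). This calculation, which is from \cite[Section~4]{LS}, shows that $r\in\CR$. Conversely, a member of $\CR$ has the form $n\circ r$ with $r\in\CR_0$. Since $n^*\circ n\circ r=r\notin\CZ$, we have $n^*\notin\CZ$, so $n$ is invertible.

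Hence Assumption~\ref{ass} holds, $\CE=\CM^*$ gives a three-fold factorization, and $\CD$, $M$ and \eqref{adj} are those of \cite{LS}. The map $m\mapsto m^*$ is a bijection $\Sub A\to\Quot A$.
\end{example}

\begin{example}\label{exmat}
Let $H$ be a monoid with a zero $0\neq1$ and no invertible element other than $1$. Let $\Gamma$ be a finite square matrix over $H$ with ones on the diagonal. Define $\CP$ to have a zero object $O$ and two further objects $U$ and $A$, with $\CP(U,U)=H$. The remaining non-zero morphisms are $1_A$ and the formal composites
\[
m_jh\colon U\to A \ ,\qquad he_i\colon A\to U \ ,\qquad m_jhe_i\colon A\to A\qquad(0\neq h\in H) \ .
\]
Composition is determined by $e_im_j=\Gamma_{ij}$. Let $\CM$ consist of the identities, the $m_i$ and the morphisms out of $O$, and put $m_i^*=e_i$. Then $\CR_0=\{1_O,1_A\}\cup(H\setminus\{0\})$, and (LS1), (LS3) and (LS5) hold. The pairing matrices of $O$ and $U$ are identities, while $\Gamma_A=1\oplus1\oplus\Gamma$.
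\end{example}

\begin{example}\label{excube}
A \emph{cubical map} between cubes $\{0,1\}^j$ is a composite of maps which delete a coordinate or insert a constant one. Let $X\subseteq\{0,1\}^n$ be non-empty and not a subcube. Call a set $J$ of coordinates \emph{free in $X$} when $X$ contains a subcube whose set of varying coordinates is $J$.

Adjoin $X$ to the category of cubes as follows. Morphisms from a cube to $X$ are the cubical maps with image in $X$. Morphisms from $X$ to a cube are the restrictions of cubical maps whose retained coordinates form a free set. Endomorphisms of $X$ are the identity and the composites through cubes. Let $\CP$ be the opposite of this category.

Take $\CZ$ to consist of the non-identity maps into $X$, and the maps into a cube having some coordinate constantly $0$. Then $\CR$ consists of $1_X$ and the maps of cubes which only insert ones. Assumption~\ref{ass} holds with $\CM$ consisting of $1_X$ and the maps to cubes which only delete coordinates.

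There need be no three-fold factorization. For $X=\{01,11,10\}$, both edges of $X$ would have to lie in $\CE$, and then the vertex $11$ would have two factorizations.
\end{example}

\section{The kernel module}\label{ker}

Let $k$ be a non-zero commutative ring. Write $k\CP$ and $k\CD$ for the free $k$-linear categories on $\CP$ and $\CD$, the zero morphisms of $\CD$ being identified with $0$. Write $\Mat(k\CD)$ for the completion of $k\CD$ under finite direct sums.

Suppose that every $\Sub A$ is finite. By Lemma~\ref{free}, the module $M$ is represented by a $k$-linear functor
\[
\Phi\colon k\CP\longrightarrow\Mat(k\CD) \ ,\qquad \Phi A=\bigoplus_{m\in\Sub A}U_m \ .
\]
For $f\in\CP(A,B)$, column $m$ of $\Phi f$ is zero if $f\circ m\in\CZ$. Otherwise $f\circ m=n\circ r$, and that column has the single non-zero entry $r$, in row $n$. We call the row indexed by $1_B$ the \emph{top row}. For $\Phi f$ it is
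\[
\theta(f)=\bigl(\langle f\circ m\rangle\bigr)_{m\in\Sub A}\colon\Phi A\longrightarrow B \ .
\]
Let $S(A,B)$ be the free $k$-module on the non-degenerate morphisms $A\to B$. Then $\Theta_{A,B}$ is the matrix of $\theta\colon S(A,B)\to\Hom(\Phi A,B)$.

\begin{lemma}\label{ff}
Suppose every $\Sub A$ is finite. Then $\Phi$ is fully faithful if and only if every $\Theta_{A,B}$ is invertible over $k$. In that case, $\Phi$ identifies the span of the degenerate morphisms with the matrices whose top row is zero.
\end{lemma}
\begin{proof}
For $n\in\Sub B$, the morphism $\Phi n$ maps $\Phi U_n$ isomorphically onto the sum of the summands of $\Phi B$ indexed by the $n'\preceq n$. It maps the top summand identically onto summand $n$.

Suppose $\Phi$ is fully faithful. The degenerate morphisms $A\to B$ span the sum of the $n\circ k\CP(A,U_n)$ with $n$ proper. By the first paragraph, this corresponds to the matrices with zero top row. Passing to quotients shows that $\Theta_{A,B}$ is invertible.

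For the converse, consider
\[
\bigoplus_{n\in\Sub B}S(A,U_n)\longrightarrow k\CP(A,B)\xrightarrow{\ \Phi\ }\bigoplus_{n\in\Sub B}\Hom(\Phi A,U_n) \ ,
\]
where the first map sends $s$ in summand $n$ to $n\circ s$. That map is surjective, by induction on $|B|$. By the first paragraph, the composite is triangular with diagonal blocks $\Theta_{A,U_n}$. So the composite is bijective, and therefore so are both maps.
\end{proof}

\begin{theorem}\label{main}
Under Assumption~\ref{ass}, the following are equivalent.
\begin{enumerate}[(i)]
\item The adjunction \eqref{adj} is an equivalence for $\CX=\Mod^k$, the category of $k$-modules.
\item The adjunction \eqref{adj} exists and is an equivalence for every $k$-linear category $\CX$ with finite direct sums and kernels of split epimorphisms.
\item Every $\Sub A$ is finite and every $\Theta_{A,B}$ is invertible over $k$.
\end{enumerate}
\end{theorem}
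\begin{proof}
Clearly (ii) implies (i). Assume (i). Then the functor $F\mapsto\bigoplus_{m\in\Sub A}FU_m$ preserves products. Put $F_n=k\CD(U_n,-)$ for $n\in\Sub A$. The map
\[
\bigoplus_m\prod_nF_nU_m\longrightarrow\prod_n\bigoplus_mF_nU_m
\]
has in its image the element with identities in the positions $m=n$ and zeros elsewhere. So $\Sub A$ is finite, and $\hM(F)=F\circ\Phi$, where $F$ is extended to $\Mat(k\CD)$.

By the Yoneda lemma, $k\CP(A,B)$ is the module of natural transformations from evaluation at $A$ to evaluation at $B$ on $[\CP,\Mod^k]$. There is a similar description of $\Hom(\Phi A,\Phi B)$. In these terms $\Phi$ is whiskering with the equivalence $\hM$, so it is fully faithful. Lemma~\ref{ff} gives (iii).

Assume (iii). Then $\Phi$ is fully faithful, and each object $A$ of $\CD$ is a summand of $\Phi A$. So $\Phi$ induces an equivalence between the completions of $k\CP$ and $k\CD$ under finite direct sums and splitting of idempotents. Thus $\hM\colon F\mapsto F\circ\Phi$ is an equivalence whenever idempotents split in $\CX$.

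For general $\CX$, apply this to its idempotent completion, and suppose $\hM(F)$ takes values in $\CX$. The object $FA$ is the kernel of the projection from $\hM(F)A$ to the sum of the $FU_m$ with $m$ proper. So $FA$ lies in $\CX$, up to isomorphism, by induction on $|A|$. Hence $\hM$ is an equivalence for $\CX$ too. Finally, each $\CX(X,-)\colon\CX\to\Mod^k$ commutes with $\hM$. Since the unit of \eqref{adj} is invertible for $\Mod^k$, the summand $FA$ of $\hM(F)A$ is the required intersection of kernels. So $\tM$ exists and is inverse to $\hM$.
\end{proof}

Let $\Sigma_A$ be the semigroup of degenerate endomorphisms of $A$ which lie in $\CZ$.

\begin{corollary}\label{unit}
If the conditions of Theorem~\ref{main} hold, then there is $u_A\in k\Sigma_A$ with $f\circ u_A=f$ for every $f\in\CZ(A,-)$.
\end{corollary}
\begin{proof}
Let $\Phi u_A$ be the projection of $\Phi A$ onto the summands with proper index. Its top row is zero, so $u_A$ is a combination of degenerate morphisms. Column $1_A$ of any $\Phi x$ records the image of $x$ modulo $\CZ$. So $u_A$ is a combination of members of $\CZ$, and $\Phi f\circ\Phi u_A=\Phi f$ for $f\in\CZ$.
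\end{proof}

Following \cite{Walde}, let $\CD_0$ be $\CD$ with a zero object adjoined. Write $\Fun_*$ for the $\infty$-category of functors which preserve zero objects.

\begin{theorem}\label{infty}
Suppose the conditions of Theorem~\ref{main} hold for $k=\Z$. Let $\CX$ be an additive $\infty$-category in which split epimorphisms have fibres. Then there is an equivalence $\Fun_*(\CD_0,\CX)\simeq\Fun(\CP,\CX)$ taking $F$ to a functor with values $\bigoplus_{m\in\Sub A}FU_m$.
\end{theorem}
\begin{proof}
Let $\Spt$ denote spectra. Put $\CA=\Fun(\CP^{\mathrm{op}},\Spt)$ and $\CB=\Fun_*(\CD_0^{\mathrm{op}},\Spt)$. These have compact generators $\Sigma^\infty_+\CP(-,A)$ and $\Sigma^\infty\CD_0(-,U)$ respectively, which represent the evaluation functors. For presentable stable $\CY$, the colimit-preserving functors $\CA\to\CY$ and $\CB\to\CY$ form the $\infty$-categories $\Fun(\CP,\CY)$ and $\Fun_*(\CD_0,\CY)$. This follows from the universal properties of presheaves, stabilization and localization \cite{HTT,HA}.

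The functor $A\mapsto\Sigma^\infty M(-,A)\simeq\bigoplus_m\Sigma^\infty\CD_0(-,U_m)$ extends to a colimit-preserving functor $\CA\to\CB$. It takes the given generators to a set of compact generators. On their mapping spectra it gives
\[
\Sigma^\infty_+\CP(A,B)\longrightarrow\bigoplus_{m\in\Sub A}\ \bigoplus_{n\in\Sub B}\Sigma^\infty\CD(U_m,U_n) \ .
\]
Both sides are sums of copies of the sphere spectrum, and the map on $\pi_0$ is the bijection $\Phi$. So the map is an equivalence. Hence $\CA\simeq\CB$, which proves the theorem for $\CX=\CY$.

In general, enlarging the universe if necessary, $\CX$ embeds fully and additively in the presentable stable $\infty$-category of additive functors $\CX^{\mathrm{op}}\to\Spt$; see \cite[Section~C.1.5]{SAG}. The induction on $|A|$ used for Theorem~\ref{main} shows that the equivalence restricts to $\CX$.
\end{proof}

\section{Reduction to one matrix per object}\label{reduce}

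\begin{theorem}\label{gram}
Suppose there is a three-fold factorization with every $\Quot A$ finite. Then the conditions of Theorem~\ref{main} hold if and only if every $\Sub A$ is finite and every $\Gamma_A$ is invertible in $\Mat(k\CD)$.
\end{theorem}
\begin{proof}
We may assume that every $\Sub A$ is finite. Put $\Psi A=\bigoplus_{e\in\Quot A}V_e$, so that $\Gamma_A\colon\Phi A\to\Psi A$ has rows $\theta(e)$. Write $\Phi'A$ and $\Psi'A$ for the sums over proper indices. We have $\langle m\rangle=0=\langle e\rangle$ for proper $m$ and $e$. So $\Gamma_A=1_A\oplus\Gamma'_A$ with $\Gamma'_A\colon\Phi'A\to\Psi'A$.

A proper quotient of $A$ has fewer quotients than $A$. By induction it therefore suffices to prove this: if $\Gamma_V$ is invertible for all proper quotients $V$ of $A$, then $\Gamma'_A$ is invertible if and only if $\Theta_{A,B}$ is invertible for all $B$.

By uniqueness of factorization, the non-degenerate morphisms $A\to B$ are, without repetition, the $r\circ e$ with $e\in\Quot A$ and $r\in\CR$. This identifies $S(A,B)$ with $\Hom(\Psi A,B)$. The component of $\theta(r\circ e)$ at $1_A$ is $r$ for $e=1_A$, and zero otherwise. So $\Theta_{A,B}$ is block triangular. One diagonal block is the identity of $k\CD(A,B)$, and the other is a map
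\[
\theta'\colon\Hom(\Psi'A,B)\longrightarrow\Hom(\Phi'A,B) \ .
\]

Take a proper $e\colon A\to V$ and $r\colon V\to B$ in $\CR$. As $\Gamma_V=1_V\oplus\Gamma'_V$ is invertible, there are morphisms $x_{e'}$ of $k\CD$ with $\theta(r)=r\circ\theta(1_V)+\sum_{e'}x_{e'}\circ\theta(e')$. Here $e'$ runs over the proper members of $\Quot V$. Composing with $\Phi e$ gives
\[
\theta(r\circ e)=r\circ\theta(e)+\sum_{e'}x_{e'}\circ\theta(e'\circ e) \ .
\]
Up to an isomorphism of its codomain, $\theta(e'\circ e)$ is the row of $\Gamma_A$ indexed by a quotient strictly below $e$. Hence $\theta'$ is a unitriangular automorphism of $\Hom(\Psi'A,B)$ followed by $\Hom(\Gamma'_A,B)$. The Yoneda lemma finishes the proof.
\end{proof}

Theorems~\ref{main} and \ref{gram}, applied to Example~\ref{exLS}, give:

\begin{corollary}\label{LScor}
Assume only \textup{(LS1)} and \textup{(LS3)}. The adjunction of \cite{LS} is an equivalence for every additive $\CX$ with finite direct sums and split idempotents if and only if, for each $A$, the set $\Sub A$ is finite and the matrix $(\langle m^*\circ n\rangle)_{m,n\in\Sub A}$ is invertible in $\Mat(\Z\CD)$.
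\end{corollary}

Under (LS4), the non-zero entries of this matrix are isomorphisms, and so lie in $\CM$. Then (LS6) makes the matrix unitriangular, and we recover the main theorem of \cite{LS}.

\section{Necessity of the assumption}\label{nec}

In this section $\CP$ and $\CZ$ are given, but Assumption~\ref{ass} is not made.

\begin{theorem}\label{forced}
Suppose $\CP$ has finite hom-sets, and every idempotent of $\CD$ is an identity or zero. Then \eqref{adj} is an equivalence for $\CX=\Ab$ if and only if Assumption~\ref{ass} holds with $\CM$ the class of all split monomorphisms, every $\Sub A$ is finite, and every $\Theta_{A,B}$ is square with determinant $\pm1$.
\end{theorem}
\begin{proof}
By Theorem~\ref{main}, we need only deduce Assumption~\ref{ass} from the equivalence. By Morita theory, the linearization $\Z M(-,B)$ is a finitely generated projective right $\Z\CD$-module, and
\begin{equation}\label{morita}
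\Z\CP(B,C)\cong\Hom\bigl(\Z M(-,B),\Z M(-,C)\bigr) \ .
\end{equation}

If $s\circ r=1$ in $\CD$ then $r\circ s$ is a non-zero idempotent, so $r$ is invertible. Hence the non-invertible morphisms of $\CD$ form an ideal $\CN$. An endomorphism in $\CN$ has an idempotent power, so it is nilpotent. Given finitely many objects, any sufficiently long composite of members of $\CN$ between them has two equal initial segments. These give $p=q\circ p$ with $q$ nilpotent, so the composite is zero. Nakayama's lemma follows: a finitely generated module $Y$ with $Y=Y\CN$ is zero.

Put $Y=\Z M(-,B)$. Call a non-zero $u\in M(U,B)$ a \emph{generator} when it is not of the form $v\circ r$ with $r\in\CN$. The generators form a basis of $Y/Y\CN$, which is a finitely generated projective module over the groupoid of isomorphisms. For a finite group $G$, the module $\Z[G/H]$ is projective only if $H=1$. So the generators fall into finitely many orbits, all free.

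Choose orbit representatives $u_i\colon U_i\to B$. The map $\bigoplus_i\Z\CD(-,U_i)\to Y$ is invertible modulo $\CN$. By Nakayama's lemma it is surjective; it therefore splits, and the same lemma shows that its kernel is zero. It takes basis elements to basis elements. So every morphism into $B$ outside $\CZ$ is uniquely $u_i\circ r$ with $r\in\CR$.

It remains to identify the generators with the split monomorphisms. If $u\colon U\to B$ is a generator, some module map $Y\to\Z M(-,U)$ sends $u$ to $1_U$. By \eqref{morita}, some $f$ has $f\circ u=1_U$. Conversely, let $u$ be a split monomorphism, so that $u\notin\CZ$, and suppose $u=v\circ r$ with $r\in\CR$. Then $r$ is a split monomorphism in $\CP$, so $\tM(T)r$ is injective for all $T$. Thus $Fr$ is injective for all $F\in[\CD,\Ab]_{\mathrm{pt}}$. Taking $F$ to be $\Z\CD(U,-)$ modulo $\CN$ shows that $r\notin\CN$.
\end{proof}

\section{Examples of Theorems \ref{main} and \ref{gram}}\label{exx}

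\begin{example}
In Example~\ref{exmat}, the adjunction is an equivalence
\[
[\CP,\CX]\simeq\CX\times[H,\CX]_{\mathrm{pt}}\times\CX
\]
for $\CX=\Mod^k$ exactly when $\Gamma$ is invertible over $kH/k0$. Consider
\[
\begin{pmatrix}1&1&0\\0&1&1\\1&1&1\end{pmatrix},\qquad
\begin{pmatrix}1&1&0\\0&1&1\\1&0&1\end{pmatrix},\qquad
\begin{pmatrix}1&a\\b&1\end{pmatrix}.
\]
For the first two, take $H=\{0,1\}$. The first gives an equivalence over $\Z$. No reordering of its rows and columns makes it triangular, so it violates both (LS6) and the triangularity axiom of \cite{Walde}. The second gives an equivalence just when $2$ is invertible in $k$.

For the third, take $H=\{0,1,a,b\}$ with $a$ and $b$ orthogonal idempotents. It gives an equivalence over $\Z$, although (LS4) fails. Now adjoin splittings of $a$ and $b$ to $\CP$, and enlarge $\CM$ by their inclusions and the resulting composites. Then (LS1)--(LS6) all hold. But $c_1c_2$ and $c_2c_1$ are non-zero while $c_1c_2c_1=c_2c_1c_2=0$. So (LS7) is not a consequence of the other assumptions.
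\end{example}

\begin{example}
Let $\CP$ be the category of finite vector spaces over $\mathbb{F}_q$, with $\CZ$ the non-injective maps. Then $\CR$ consists of the isomorphisms, and the injections and surjections give a three-fold factorization. By Theorem~\ref{gram}, Kuhn's equivalence \cite{Kuhn}, valid when $q$ is invertible in $k$, amounts to invertibility of the pairing matrices. We do not offer a new proof of that invertibility.
\end{example}

\begin{example}
A set $X\subseteq\{0,1\}^n$ is \emph{lopsided} when its cardinality equals the number of sets free in $X$. We claim that the adjunction of Example~\ref{excube} is an equivalence for $\Mod^k$ if and only if $X$ is lopsided.

The matrices $\Theta_{A,X}$ are empty or $(1)$. Let $B$ be the $j$-cube. The rows of $\Theta_{A,B}$ are the $j$-dimensional subcubes of $A$. The columns are the pairs $J\subseteq J'$ with $J$ of size $j$ and $J'$ free in $A$. The entry is $1$ when the subcube has varying set $J$ and its coordinates in $J'\setminus J$ are all $1$. So there is a diagonal block for each $J$. Let $A^J$ be the set of positions, in the remaining coordinates, of the subcubes with varying set $J$. The block evaluates at the points of $A^J$ the monomials $\prod_{i\in K}x_i$, for $K$ free in $A^J$.

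These columns are independent over every field. Indeed, given a linear relation, take a maximal $K$ occurring in it; the alternating sum over a subcube with varying set $K$ isolates its coefficient. So the block is invertible over $k$ if and only if it is square, that is, $A^J$ is lopsided. Cubes are lopsided, $X^\emptyset=X$, and every $X^J$ is lopsided when $X$ is \cite{BCDK}. This proves the claim.
\end{example}

\section{When $\CX$ is semiabelian}\label{semiab}

We use \cite{BB} as our reference for semiabelian categories. Such a category is pointed and Barr exact, with finite colimits. The short five lemma holds in it, reflexive relations are equivalence relations, and equivalence relations on an object commute.

\begin{theorem}\label{semi}
Under Assumption~\ref{ass}, suppose \eqref{adj} is an equivalence for $\CX=\Ab$. Suppose also that one of the following holds:
\begin{enumerate}[(a)]
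\item every $\CP(A,A)$ is finite;
\item there is a three-fold factorization, with every $\Quot A$ finite, such that $e\circ m\in\CZ\cup\CM$ for all composable $e\in\CE$ and $m\in\CM$.
\end{enumerate}
Then, for every semiabelian $\CX$, the functor $\tM\colon[\CP,\CX]\to[\CD,\CX]_{\mathrm{pt}}$ exists, preserves regular epimorphisms, and is monadic.
\end{theorem}

The proof uses a non-commutative version of the element $u_A$ of Corollary~\ref{unit}. Each $f\colon A\to B$ induces a homomorphism $t\mapsto f\cdot t$ from the free group on $\Sigma_A$ to the free group on $\CP(A,B)$, by composing $f$ with each letter. Call $t$ a \emph{filler} for $A$ when $f\cdot t=f$ for all $f\in\CZ(A,-)$.

\begin{proposition}\label{fill}
If every $\Sub A$ is finite and every object has a filler, then the conclusion of Theorem~\ref{semi} holds.
\end{proposition}
\begin{proof}
Write a filler for $A$ as $\alpha_0\alpha_1^{-1}\alpha_2\cdots\alpha_{2n}$, where each $\alpha_i$ is either in $\Sigma_A$ or a symbol $*$ for the neutral element. Put $f\circ *=*$ and $T*=0$.

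Let $f\in\CZ(A,B)$. Apply the homomorphism $g\mapsto g\,{*}^{-1}$, defined on the generators $g$, into the free group on $\CP(A,B)\sqcup\{*\}$. This shows that the alternating product of the letters $f\circ\alpha_i$ equals $f$ in that group too. So the list $(f\circ\alpha_0,\dots,f\circ\alpha_{2n})$ reduces to $(f)$ by repeatedly deleting adjacent equal terms.

In particular, $f=f\circ\alpha_i$ for some $i$. Hence, for $T\colon\CP\to\CX$, the intersection $\tM(T)A$ exists and is the kernel of
\[
d=(T\alpha_i)_i\colon TA\longrightarrow(TA)^{2n+1} \ .
\]
The left adjoint $\hM$ exists by Lemma~\ref{free}. Given $x\colon Y\to TA$, take $q\colon Y'\to Y$ and $\psi$ from Lemma~\ref{catalan}, and put
\[
y=\psi(T\alpha_0\circ x,\dots,T\alpha_{2n}\circ x)\colon Y'\longrightarrow TA \ .
\]
The reduction above gives $Tf\circ y=Tf\circ x\circ q$ for all $f\in\CZ(A,-)$. Thus
\begin{equation}\label{dy}
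d\circ y=d\circ x\circ q \ .
\end{equation}

Let $I\subseteq T$ be the image of the counit. We prove $IA=TA$ by induction on $|A|$. The $\alpha_i\neq*$ are degenerate, so by induction each $T\alpha_i$ factors through $IA$. Taking $x=1$, we see that $y$ factors through $IA$. By \eqref{dy}, $IA$ and $TA$ have the same image under $d$. Also $IA$ contains $\ker d$. So $IA=TA$ by the short five lemma. The counit is therefore a strong epimorphism, and so $\tM$ is conservative.

Next let $g\colon T\to T'$ be a regular epimorphism. Let $x$ be the inclusion of $g_A^{-1}(\tM(T')A)$ in $TA$. Then $g_A\circ y=\psi(0,\dots,0)=0$. The kernel pairs of $d$ and $g_A$ commute. So, by \eqref{dy} and after replacing $Y'$ by a regular cover, there is $x'\colon Y'\to TA$ with $g_A\circ x'=g_A\circ x\circ q$ and $d\circ x'=0$. Since $g_A\circ x\circ q$ covers $\tM(T')A$, the morphism $\tM(g)_A$ is a regular epimorphism.

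The image of a reflexive pair is an equivalence relation, and hence is the kernel pair of the coequalizer of the pair. As $\tM$ preserves finite limits and regular epimorphisms, it preserves reflexive coequalizers. The crude monadicity theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{semi}]
Every $\Sub A$ is finite by Theorem~\ref{main}, so it remains to find fillers.

In case (a), let $\Sigma_A$ act on $W=\Sigma_A\sqcup\{*\}$ by right multiplication. By Corollary~\ref{unit}, Proposition~\ref{finite} applies. Let $H$ be the free group on $\Sigma_A$, and let $x\in H^W$ be the inclusion of the generators. Let $L$ be generated by $x$ and the $\alpha x$ for $\alpha\in\Sigma_A$. The proposition says that $x$ is a word in the $\alpha x$. The same word $t$ in the letters $\alpha$ has $\sigma\cdot t=\sigma$ for all $\sigma\in\Sigma_A$. By Corollary~\ref{unit}, each $f\in\CZ(A,-)$ equals $f\circ\sigma$ for some $\sigma\in\Sigma_A$. So $t$ is a filler.

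In case (b), we may suppose $\CP$ skeletal. The non-zero entries of $\Gamma_A$ lie in $\CR\cap\CM$, so they are automorphisms. Thus $\Gamma_A$ is a direct sum of blocks $\Gamma_{A,V}$, with rows the $e\colon A\to V$, columns the $m\colon V\to A$, and entries in $\Aut V\cup\{0\}$. By Theorem~\ref{gram} each block has an inverse over $\Z\CD(V,V)$. Discarding the non-invertible morphisms from its entries gives an inverse over $\Z\Aut V$. In particular, every proper $e\colon A\to V$ has a proper section in $\CM$, so $|V|<|A|$.

Fix $A$, and let $TB$ be the free group on $\CZ(A,B)$. We construct words $t_j$ in $\Sigma_A$ such that $e\cdot t_j=e$ for every proper $e\colon A\to V$ with $|V|<j$. Start with $t_1=1$, and suppose $t_j$ is given, with $j<|A|$. For $e\colon A\to V$ with $|V|=j$, put $z_e=e\,(e\cdot t_j)^{-1}\in TV$. Every proper $e'$ out of $V$ kills $z_e$, by the property of $t_j$ applied to $e'\circ e$. So $z_e\in\tM(T)V$.

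Apply Proposition~\ref{matrix} to $\Gamma_{A,V}$ and the group $\tM(T)V$. It gives a product $s_V$ of elements $(Tm)h$, with $m\colon V\to A$ in $\CM$ and $h\in\tM(T)V$, such that $e\cdot s_V=z_e$ for all $e\colon A\to V$. Each such $m$ is proper, so $s_V$ is a word in $\Sigma_A$. If $e\colon A\to V'$ has $V'\neq V$ and $|V'|\le j$, then $e\circ m$ cannot be in $\CM$. So $e\circ m\in\CZ$ and $e\cdot s_V=1$. We may therefore take $t_{j+1}=(\prod_Vs_V)\,t_j$, the product being over the finitely many quotients $V$ of $A$ with $|V|=j$. Every member of $\CZ(A,-)$ factors through a proper $e$, so $t_{|A|}$ is a filler.
\end{proof}

\begin{corollary}\label{LSsemi}
Under \textup{(LS1)}, \textup{(LS3)}, \textup{(LS4)} and \textup{(LS5)}, the following are equivalent.
\begin{enumerate}[(i)]
\item Every $\Gamma_A$ is invertible in $\Mat(\Z\CD)$.
\item $\tM$ is an equivalence for $\CX=\Ab$.
\item $\tM$ is monadic for every semiabelian $\CX$.
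\item $\tM$ is conservative for $\CX=\Ab$.
\end{enumerate}
All four follow from \textup{(LS6)}. So the semiabelian theorem of \cite{LS} holds without \textup{(LS7)}.
\end{corollary}
\begin{proof}
Corollary~\ref{LScor} and Theorem~\ref{semi}(b) give (i)$\Rightarrow$(ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) is clear. Assume (iv). The inclusion of the image of the counit is inverted by $\tM$, so the counit is surjective.

Take $\CP$ skeletal, fix $V$, and put $G=\Aut V$. Let $TB$ be the group of $G$-equivariant functions $\CP(B,V)\to\Z G$ which vanish on degenerate morphisms. The values of an $x\in TA$ on the representatives $e\colon A\to V$ can be prescribed freely. Write $x=\sum_m(Tm)z_m$ with $z_m\in\tM(T)U_m$. Then $z_m(e\circ m)=0$ if $e\circ m$ is in $\CZ$ or is a proper member of $\CM$. Therefore
\[
x(e)=\sum_{m\colon V\to A}\langle e\circ m\rangle\,z_m(1_V) \ .
\]
So the square matrix $\Gamma_{A,V}$ has a right inverse over $\Z G$. By Kaplansky's theorem, one-sided inverses of square matrices over a group algebra in characteristic zero are two-sided; see \cite{Mont}. This gives (i).
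\end{proof}

\appendix

\section{Two results from group theory}\label{groups}

Write $\gamma_1B=B\supseteq\gamma_2B\supseteq\cdots$ for the lower central series. We begin with a standard observation about subdirect products; compare \cite{BM}.

\begin{lemma}\label{comm}
Let $\pi_w\colon S\to H$ be group homomorphisms indexed by a set $Y$ of size $d\ge1$. Let $K$ be normal in $S$. Let $B$ be a subgroup of $H$ contained in each $\pi_w(K)$, and in $\pi_w(\ker\pi_z)$ whenever $w\neq z$. Then the image of $K$ in the product of $d$ copies of $H$ contains the product of $d$ copies of $\gamma_dB$.
\end{lemma}
\begin{proof}
Fix $w$, and let $z_1,\dots,z_{d-1}$ be the other indices. The iterated commutator $[K,\ker\pi_{z_1},\dots,\ker\pi_{z_{d-1}}]$ lies in $K$ and in each $\ker\pi_{z_i}$. Its image under $\pi_w$ contains $\gamma_dB$.
\end{proof}

\begin{proposition}\label{matrix}
Let a group $G$ act on a group $H$. Let $\Gamma$ be a finite matrix with $d$ rows and entries in $G\cup\{0\}$, having a right inverse over $\Z G$. Then $H^d$ is generated by the elements $(\Gamma_{ij}h)_i$, for all columns $j$ and all $h\in H$, where $0h=1$.
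\end{proposition}
\begin{proof}
This is clear for abelian $H$. If it holds for a $G$-invariant normal subgroup and for the quotient, then it holds for $H$. So it holds for $H/\gamma_dH$.

Let $S$ be the subgroup generated. Applying the augmentation $\Z G\to\Z$ shows that the rows of $\Gamma$ have distinct non-empty supports. Given two rows, some column is therefore non-zero in exactly one of them, and some column is non-zero in the other. So $S$ projects onto every pair of factors, and onto every factor. By Lemma~\ref{comm}, $S$ contains $(\gamma_dH)^d$. Hence $S=H^d$.
\end{proof}

Now let a semigroup $\Sigma$ act on the right of a pointed set $W$, fixing the base point $*$. For a group $H$, let $H^W$ be the group of functions $x\colon W\to H$ with $x(*)=1$. It has projections $\pi_w$, and an action of $\Sigma$ given by $(\alpha x)(w)=x(w\alpha)$. A linear relation between tuples need not lift to a relation in free groups \cite{BGJLW,BGP}. The next result shows that invariance under a semigroup removes this obstruction.

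\begin{proposition}\label{finite}
Suppose $W$ is finite and some $u=\sum c_\alpha\alpha\in\Z\Sigma$ acts as the identity on $\Z W/\Z{*}$. Then every $\Sigma$-invariant subgroup $L$ of $H^W$ is generated by the subgroups $\alpha L$ for $\alpha\in\Sigma$.
\end{proposition}
\begin{proof}
Write $L^\circ$ for the subgroup generated by the $\alpha L$. We use induction on the size of $W$, the case $W=\{*\}$ being trivial. Below, $w$ and $z$ denote points other than $*$.

Suppose $W'$ is an invariant pointed subset other than $\{*\}$ and $W$. The restriction $L\to H^{W'}$ has invariant image, and its kernel is an invariant subgroup of $H^{W/W'}$. The induction hypothesis for these two gives $L=L^\circ$. So assume there is no such $W'$. By the hypothesis on $u$, each $w$ is fixed by some $\alpha$. Hence $w\Sigma\cup\{*\}=W$. For any invariant subgroup $K$ we have $\pi_{w\alpha}(K)=\pi_w(\alpha K)\subseteq\pi_w(K)$, so $\pi_w(K)$ is independent of $w$. In particular we may assume that $\pi_w(L)=H$ for all $w$.

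Suppose $x\in L\setminus L^\circ$. Since $W$ is finite, Zorn's lemma gives a normal subgroup $C$ of $H$ maximal subject to $x\notin L^\circ C^W$. Replacing $H$ by $H/C$, and $L$ by its image, we may assume that $H\neq1$ and
\begin{equation}\label{minimal}
L\cap B^W\not\subseteq L^\circ\quad\text{for every normal subgroup }B\neq1\text{ of }H \ .
\end{equation}
If $B$ is abelian then each $y\in L\cap B^W$ equals $\prod(\alpha y)^{c_\alpha}\in L^\circ$. So $H$ has no non-trivial abelian normal subgroup, and hence no non-trivial nilpotent one.

We claim that $L^\circ$ and $L$ have the same image under each $(\pi_w,\pi_z)$. Form the bipartite graph on two copies of $W$ with edges $(*,*)$ and $(w\alpha,z\alpha)$ for $\alpha\in\Sigma$. Put $c=1-\sum c_\alpha$. In $\Z W$ we have $w=c\,{*}+\sum c_\alpha w\alpha$, and likewise for $z$. So the difference of the left vertex $w$ and the right vertex $z$ is a boundary, and a path joins them. For $y\in L$, the alternating product of the pairs $(y(a),y(b))$ over the edges $(a,b)$ of this path is $(y(w),y(z))$. Each factor comes from $L^\circ$, which proves the claim. Thus
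\[
N_{wz}:=\pi_w(L\cap\ker\pi_z)=\pi_w(L^\circ\cap\ker\pi_z) \ ,
\]
and this subgroup is normal in $H$.

Start with $H$ and intersect with each $N_{wz}$ in turn, whenever the result is non-trivial. We obtain a normal subgroup $B\neq1$ such that, for all $w,z$, either $B\subseteq N_{wz}$ or $B\cap N_{wz}=1$. The subgroup $K=L\cap B^W$ is invariant and normal in $L$, and is non-trivial by \eqref{minimal}. Replacing $B$ by the common value of the $\pi_w(K)$ changes neither $K$ nor these properties. Choosing $\alpha$ with $w\alpha=w$ then shows that $\pi_w(K\cap L^\circ)=B$.

Choose a minimal $Y\subseteq W\setminus\{*\}$ such that restriction to $Y$ is injective on $K$, and let $d$ be its size. For distinct $w,z\in Y$ we have $B\cap N_{wz}\neq1$, since otherwise $w$ could be omitted. So $B\subseteq N_{wz}$. Apply Lemma~\ref{comm} to $L^\circ$ and its normal subgroup $K\cap L^\circ$. It shows that every element of $L\cap(\gamma_dB)^W$ agrees on $Y$ with an element of $K\cap L^\circ$, and so equals that element. Since $\gamma_dB\neq1$, this contradicts \eqref{minimal}.
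\end{proof}

\section{Remarks on words}\label{words}

In \cite{BGJLW}, a Mal'tsev operation is used to build terms which cancel adjacent equal arguments, as alternating products in a group do. Here is a categorical form of that construction.

\begin{lemma}\label{catalan}
Let $Y$ be an object of a semiabelian category and let $n\ge0$. There are a regular epimorphism $q\colon Y'\to Y$ and morphisms $\psi_l\colon Y'\to(2l+1)\cdot Y$ into the copowers, for $0\le l\le n$, with the following property. For morphisms $x_i\colon Y\to X$, put
\[
\psi(x_0,\dots,x_{2l})=[x_0,\dots,x_{2l}]\circ\psi_l \ .
\]
Then $\psi(x_0)=x_0\circ q$, and $\psi(x_0,\dots,x_{2l})$ is unchanged by deleting two adjacent equal arguments.
\end{lemma}
\begin{proof}
For $n=0$ take identities. Suppose $\psi_0,\dots,\psi_{n-1}$ are given. Their properties persist when $Y'$ is replaced by a regular cover.

Let $x_0,\dots,x_{2n}$ be the coprojections of $C=(2n+1)\cdot Y$. For $0\le j<2n$, let $c_j\colon C\to C$ be the idempotent which sends $x_{j+1}$ to $x_j$ and fixes the other coprojections. Let $a_j\colon Y'\to C$ be the value of $\psi$ on the list of coprojections with $x_j$ and $x_{j+1}$ omitted; thus $c_ja_j=a_j$. It suffices to find $\psi_n$ with $c_j\psi_n=a_j$ for all $j$.

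For $i<j$ we have $c_ic_j=c_ic_jc_i$, because $c_ic_j$ agrees on $x_i$ and $x_{i+1}$. We also have $c_ic_ja_i=c_ia_j$. Indeed, for $j=i+1$ both sides are $a_j$. For $j>i+1$ both are, by induction, the value of $\psi$ on the list with $x_i,x_{i+1},x_j,x_{j+1}$ omitted.

Suppose $v\colon Y'\to C$ satisfies $c_iv=a_i$ for all $i<j$; for $j=1$ we can take $v=a_0$. Then $c_ic_jv=c_ic_ja_i=c_ia_j$ for $i<j$. So $v$ is related to $c_jv$ by the kernel pair of $c_j$, and $c_jv$ is related to $a_j$ by the kernel pair of $(c_i)_{i<j}$. These two relations commute. After passing to a regular cover of $Y'$, there is therefore $v'$ with $c_iv'=c_iv=a_i$ for $i<j$ and $c_jv'=c_ja_j=a_j$. Repeating this up to $j=2n-1$ gives $\psi_n$.
\end{proof}

\end{document}
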